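\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{A short proof of the finite type theorem\\ for univoque sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an interval which is the attractor of an iterated function system of similitudes. Baker, Dajani and Jiang showed that the unique codings form a subshift of finite type, provided that every endpoint of an overlap is mapped into the interior of an overlap. We give a self-contained proof in two paragraphs. The hypothesis makes the univoque set closed, and a closed univoque set is always of finite type. The second statement holds for arbitrary injective contractions. We also bound the length of the forbidden words independently of how close to the boundary of an overlap the endpoints land.
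\end{abstract}

\section{Introduction}

Consider an iterated function system (IFS)
\[
f_j(x)=r_jx+t_j,\qquad 0<r_j<1,\quad 1\le j\le m,
\]
on $\mathbb R$. Its attractor is the non-empty compact set $K$ with $K=\bigcup_jf_j(K)$, see \cite{H}. The map
\[
\pi(\omega)=\lim_{n\to\infty}f_{\omega_1}\circ\cdots\circ f_{\omega_n}(0)
\]
sends $\{1,\ldots,m\}^{\mathbb N}$ onto $K$, and $\omega$ is called a coding of $\pi(\omega)$. The points with exactly one coding form the univoque set $U$, and $\widetilde U=\pi^{-1}(U)$ is the set of unique codings. We ask when $\widetilde U$ is a subshift of finite type, that is, when it consists of the sequences which avoid a finite list of words.

The question comes from $\beta$-expansions, where the maps are $x\mapsto(x+j)/\beta$. In that setting de Vries and Komornik \cite[Theorem 1.8]{MK} used lexicographic methods to find all the bases for which $\widetilde U$ is of finite type, and showed that these are the bases for which it is closed. Baker, Dajani and Jiang \cite{BDJ} treated any IFS as above whose attractor is an interval. Their main result is Theorem \ref{main} below, and it leads to an algorithm for the Hausdorff dimension of $U$. Jiang and Dajani \cite{JD} later used Markov partitions for certain systems in which the endpoints of the overlaps have finite orbits.

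We know of two arguments for results like Theorem \ref{main}. Both regard the overlaps as a hole, and both enlarge it. In \cite{BDJ} a small interval is attached to each endpoint, and a union of cylinder intervals is trapped between the old hole and the new one. Orbits of the inverse maps which enter this union are then translated into blocks in codings. Bundfuss, Kr\"uger and Troubetzkoy \cite[Proposition 4.1]{BKT}, whose priority is acknowledged in \cite{BDJ}, cover the boundary of the hole by finitely many elements of a refined Markov partition. Their argument is brief, but it starts from a single-valued map with a Markov partition, so it has to be adapted before it applies to overlapping intervals.

The goal of this note is to prove the theorem without enlarging the hole. The complement of $U$ is the union of the images of the overlaps, and the hypothesis says that their interiors have the same union of images. So $U$ is closed, and therefore lies at a positive distance from the overlaps. No orbits of inverse maps, neighbourhoods of endpoints or Markov partitions are needed.

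The earlier proofs are not long, and ours is a route with fewer steps rather than a new principle. Our identity \eqref{tails} is the symbolic form of \cite[(2)]{BDJ}, and we forbid the same words as \cite{BDJ}. Our last step is an instance of the classical fact that a locally maximal subshift is of finite type. The equivalence of closedness and finite type is stated for intervals, without proof, in \cite[Theorem 3.5]{BDJ}, after the main theorem. We prove it directly and make it the reason for the main theorem.

The note is organised as follows. Section 2 states the theorem and section 3 contains its complete proof. The remaining sections are complements. Section 4 bounds the length of the forbidden words by a different argument, section 5 recovers the dimension formula, section 6 gives an example, and section 7 concerns higher dimensions.

\section{Preliminaries and Main Result}

Unless we say otherwise, $K=[a,b]$ with $a<b$. Let $\sigma$ be the shift, and call the sequences $\sigma^n\omega$, $n\ge0$, the tails of $\omega$. For a word $w=w_1\ldots w_n$, possibly empty, put
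\[
f_w=f_{w_1}\circ\cdots\circ f_{w_n},\qquad I_w=f_w(K).
\]
The definition of $\pi$ gives $\pi(w\omega)=f_w(\pi(\omega))$. Thus $I_w$ is the set of points having a coding that begins with $w$. Its length is at most $r^n|K|$, where $r=\max_jr_j$.

The non-empty intersections $I_i\cap I_j$ with $i\ne j$ are called switch regions. We list them as $[a_k,b_k]$, $1\le k\le s$, and write
\[
H=\bigcup_{k=1}^s[a_k,b_k],\qquad H^\circ=\bigcup_{k=1}^s(a_k,b_k).
\]
We do not assume that the switch regions are disjoint.

\begin{Theorem}[{\cite[Theorem 2.4]{BDJ}}]\label{main}
Suppose that for each endpoint $e$ of a switch region there is a word $w$ with $f_w^{-1}(e)\in H^\circ$. Then $\widetilde U$ is a subshift of finite type.
\end{Theorem}

\section{Proof of Theorem \ref{main}}

\begin{proof}
If two codings of a point first differ in place $n+1$, then cancelling the first $n$ maps shows that their $n$th tails code a common point of $H$. Conversely, a tail which codes a point of $H$ can be exchanged for a coding of that point with another first digit. Hence
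\begin{equation}\label{tails}
\omega\notin\widetilde U\iff \pi(\sigma^n\omega)\in H\ \text{ for some } n\ge0,
\end{equation}
and so $K\setminus U=\bigcup_wf_w(H)$. By hypothesis $H\subseteq\bigcup_wf_w(H^\circ)$, so the first union does not change when $H$ is replaced by $H^\circ$. It is therefore open, and $U$ is closed.

As $U$ and $H$ are disjoint compact sets, there is an $L$ such that no $I_w$ with $|w|=L$ meets both. Forbid the words $w$ of length $L$ for which $I_w$ meets $H$. By \eqref{tails}, a sequence outside $\widetilde U$ has a tail which codes a point of $H$, so it contains a forbidden word. Again by \eqref{tails}, every tail of a sequence in $\widetilde U$ codes a point of $U$, so such a sequence contains none.
\end{proof}

\begin{Remark}\label{explicit}
The proof is effective. Each endpoint $e$ lies in one of the open intervals $f_w((a_k,b_k))$, and this interval misses $U$. Let $\delta_e$ be the distance from $e$ to its complement. Then $U$ is at distance at least $\min_e\delta_e$ from $H$, so any $L$ with $r^L|K|<\min_e\delta_e$ will do.
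\end{Remark}

Neither \eqref{tails} nor the second paragraph of the proof uses the hypothesis, or the fact that $K$ is an interval. This gives an exact criterion.

\begin{Theorem}\label{closed}
Let $K$ be the attractor of injective contractions $f_1,\ldots,f_m$ of a complete metric space, and let $H=\bigcup_{i\ne j}f_i(K)\cap f_j(K)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\widetilde U$ is a subshift of finite type.
\item[(ii)] $U$ is closed.
\item[(iii)] $\overline U\cap H=\varnothing$.
\end{itemize}
\end{Theorem}

\begin{proof}
A subshift of finite type is compact and $\pi$ is continuous, so (i) implies (ii). Since $U$ misses $H$, (ii) implies (iii). Under (iii), the compact sets $\overline U$ and $H$ are disjoint, so no $I_w$ with $|w|$ large meets both. The second paragraph of the proof above now gives (i).
\end{proof}

\begin{Remark}
Theorem \ref{closed} also covers switch regions which reach an end of $K$, a case mentioned in \cite[section 2]{BDJ}. If $a\in H$, then $H$ contains an interval $[a,c]$ with $c>a$, so $a\notin\overline U$. The same holds for $b$. Since the open sets $f_w(H^\circ)$ miss $U$, condition (iii) holds as soon as the hypothesis of Theorem \ref{main} is satisfied at the endpoints other than $a$ and $b$.
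\end{Remark}

\section{Length of the forbidden words}

The length $L$ in Remark \ref{explicit}, like the one in \cite{BDJ}, becomes large when an endpoint lands close to the boundary of $H$. We now show that this dependence is unnecessary. For $\beta$-expansions this is in line with the stability intervals of \cite[Theorem 1.7]{MK}. We have not seen the general statement elsewhere.

Let $D\ge1$ be such that no point of $H$ lies between two univoque points whose codings have the same first $D$ digits. Any $D$ with $r^D|K|\le\min_k(b_k-a_k)$ has this property, because a whole switch region would have to lie strictly between the two points. If no $I_j$ is contained in another $I_i$, we may take $D=1$. Indeed, a point of $H$ between two univoque points of $I_i$ lies in some $I_j$ with $j\ne i$. This $I_j$ contains neither of the two points, so $I_j\subset I_i$.

\begin{Theorem}\label{length}
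Suppose that the hypothesis of Theorem \ref{main} holds with words of length at most $P$. Then $\widetilde U$ is defined by forbidden words of length at most $P+D$.
\end{Theorem}

\begin{proof}
Call $w$ admissible if $I_w$ meets $U$. Every subword of a unique coding is admissible. Since $U$ is closed, every other sequence has an inadmissible prefix. So it is enough to forbid the minimal inadmissible words, those whose proper subwords are all admissible.

Suppose that $w=w_1\ldots w_N$ is such a word and that $N>P+D$. Put $v=w_1\ldots w_{N-1}$, and choose univoque points $u\in I_v$ and $u'\in I_{w_2\ldots w_N}$. The point $x=f_{w_1}(u')$ lies in $I_w$, so it is not univoque. As $u'$ is univoque, \eqref{tails} gives $x\in H$.

Let $e$ be the first point of $H$ on the segment from $u$ to $x$; this segment lies in $I_v$. Then $e\notin H^\circ$, so $e$ is an endpoint and $e\in f_\eta(H^\circ)$ for some $\eta$ with $1\le|\eta|\le P$. In particular $e$ is interior to $I_{\eta_1}$. The points of the segment just before $e$ lie in $I_{\eta_1}\cap I_{w_1}$ but not in $H$, so $\eta_1=w_1$.

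Let $p=w_1\ldots w_n$ be the longest common prefix of $\eta$ and $v$, so that $1\le n\le P$. Then $f_p^{-1}(e)\in H$: either $p=\eta$, or this point lies in $I_{\eta_{n+1}}\cap I_{w_{n+1}}$ with $\eta_{n+1}\ne w_{n+1}$. It lies between $f_p^{-1}(u)$ and $f_p^{-1}(x)$. These two points are coded by tails of the codings of $u$ and $u'$, so they are univoque. Both tails begin with $w_{n+1}\ldots w_{N-1}$, which has at least $D$ digits. This contradicts the choice of $D$.
\end{proof}

\section{Hausdorff dimension of the univoque set}

For completeness we derive the application made in \cite[section 5]{BDJ}, using the same construction. We need the following result of Mauldin and Williams \cite{MW}.

\begin{Theorem}\label{MW}
Take a finite directed graph in which every vertex has an outgoing edge, and disjoint non-degenerate compact intervals $J_u$ indexed by its vertices. To each edge $u\to v$ attach a similitude $g_{uv}$ of ratio $r_{uv}\in(0,1)$. Suppose that for each $u$ the intervals $g_{uv}(J_v)$ are disjoint subsets of $J_u$. Then there is a unique family of non-empty compact sets with $C_u=\bigcup_{u\to v}g_{uv}(C_v)$. The Hausdorff dimension of the graph-directed self-similar set $\bigcup_uC_u$ is the unique $t\ge0$ for which the matrix with entries $r_{uv}^t$ on edges, and $0$ elsewhere, has spectral radius $1$.
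\end{Theorem}

\begin{Corollary}\label{dimension}
Under the hypothesis of Theorem \ref{main}, $U$ is a graph-directed self-similar set, and its dimension is given by Theorem \ref{MW}.
\end{Corollary}

\begin{proof}
Choose $M\ge1$ so that $\widetilde U$ is defined by forbidden words of length at most $M+1$. The vertices are the admissible words of length $M$. Draw an edge $u\to v$, with $g_{uv}=f_{u_1}$, when $u_1v$ is admissible and begins with $u$. The sets $C_u=U\cap I_u$ are non-empty and compact, and their union is $U$. By the choice of $M$ they satisfy $C_u=\bigcup_{u\to v}f_{u_1}(C_v)$.

If the convex hulls of $C_u$ and $C_v$ meet, then an endpoint of one lies in the other. This endpoint is a univoque point of $I_u\cap I_v$, so $u=v$. We may therefore take $J_u$ to be the closed $\varepsilon$-neighbourhood of the convex hull of $C_u$, with one small $\varepsilon>0$ for all $u$.
\end{proof}

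\section{Example}

Let $f_0(x)=x/\beta$ and $f_1(x)=(x+1)/\beta$, where $\beta\in(1.8,1.9)$ is determined by $\pi(111(00001)^\infty)=1$. This base is treated in \cite[section 6]{BDJ} with words of length $7$ and a graph on $26$ vertices. Here
\[
H=[a_1,b_1]=\Big[\frac1\beta,\frac1{\beta(\beta-1)}\Big],\qquad
a_1=f_{011}(y),\qquad y=\frac1\beta\Big(1+\frac1{\beta^5-1}\Big)\in H^\circ .
\]
The endpoint $b_1$ is handled by the symmetry which exchanges the two digits. So $P=3$ and $D=1$, and words of length $4$ suffice by Theorem \ref{length}.

The words are $0111$ and $1000$. To see this, note that a point of $I_{0111}$ has the form $f_{011}(z)$ with $z\ge a_1$. If $z\le y$ then $z\in H$, and otherwise $f_{011}(z)\in H$. So $0111$ is inadmissible. Conversely, a sequence which begins with $0$ and avoids $0111$ is a concatenation of the blocks $0$, $01$ and $011$. Since $f_0\le f_{01}\le f_{011}$ on $K$, it codes a point no larger than the fixed point of $f_{011}$. This fixed point is less than $a_1$, because $f_{011}(a_1)<f_{011}(y)=a_1$. Symmetry and \eqref{tails} now prove the claim. In particular the bound $P+D$ is attained.

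After its first run of equal digits, a unique coding has only runs of length one or two. The number of admissible words therefore grows like the Fibonacci numbers, and Corollary \ref{dimension} gives
\[
\dim_HU=\frac{\log\big((1+\sqrt5)/2\big)}{\log\beta}.
\]

\section{Final remark}

An extension of Theorem \ref{main} to polyhedral attractors is outlined in \cite[section 7]{BDJ}. The proof in section 3 needs no assumption on the shape of $K$. Let the $f_j$ be invertible affine contractions of $\mathbb R^d$, define $H$ as in Theorem \ref{closed}, and let $H^\circ$ be its interior. Suppose that every boundary point of $H$ is sent into $H^\circ$ by some $f_w^{-1}$. The sets $f_w(H^\circ)$ are still open, so the same two paragraphs show that $\widetilde U$ is a subshift of finite type.

\end{document}
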